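\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\IND}{{\bf 1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Sparse recovery without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a matrix with iid entries of an arbitrary non-degenerate law can be used for Compressed Sensing, with a polynomial-time decoder and the Gaussian number of measurements. If no atom of the law has mass larger than $1-\beta$, then of the order of $\max\{s\log(en/s),\beta^{-1}\log(en)\}$ rows suffice to reconstruct every $s$-sparse vector in $\R^n$. The decoder does not know the law. In contrast, Basis Pursuit is known to require about $\log n$ moments. We also treat matrices in which only the signs are random, and isotropic vectors with dependent coordinates. For noisy measurements we obtain the subgaussian error rate in polynomial time, with no moment assumption on the noise or on the independent coordinates of the design.
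\end{abstract}

\section{Introduction and main results}

Compressed Sensing rests on two facts: a vector with few nonzero coordinates is determined by a small number of random linear measurements, and it can be computed from them quickly. The first fact hardly depends on the law of the measurements. The second has been tied to assumptions on their tails, and this article asks whether those assumptions are needed.

Let $\Sigma_s$ be the set of vectors in $\R^n$ with at most $s$ nonzero coordinates. Let $\Gamma$ be the matrix whose rows $X_1,\dots,X_N$ are independent copies of a random vector $X=(x_j)_{j=1}^n$. The task is to compute $x_0\in\Sigma_s$ from $\Gamma$ and $y=\Gamma x_0$, and one draw of $\Gamma$ should serve for all $x_0$.

The usual method is Basis Pursuit, which minimizes $\|t\|_1$ subject to $\Gamma t=y$. For Gaussian $X$ it succeeds once $N\gtrsim s\log(en/s)$ \cite{CT,Don}, and no stable decoder can manage with fewer measurements \cite[Chapter~11]{FR}. The same bound was later proved for subgaussian \cite{MPT} and for subexponential \cite{Kol,Fou} ensembles. Lecu\'e and Mendelson \cite{LM} found where this line of results ends, in terms of the following notion.

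\begin{Definition}
We say that $X$ satisfies the {\bf small-ball condition} in $\Sigma_s$ with constants $u,\beta$ when $P(|\inr{X,t}|>u\|t\|_2)\geq\beta$ for all nonzero $t\in\Sigma_s$. The case $u=0$ is the {\bf weak small-ball condition}.
\end{Definition}

They proved three things.
\begin{description}
\item{$\bullet$} Basis Pursuit works with $N\sim s\log(en/s)$ under the small-ball condition, if the coordinates are normalized and have subgaussian moments up to order $\log n$.
\item{$\bullet$} For $2<p<c\log n$ there is a matrix with iid entries, with subgaussian moments up to order $p$, for which Basis Pursuit needs at least $c\sqrt p\,(n/\log n)^{1/p}$ measurements to recover $1$-sparse vectors.
\item{$\bullet$} $\ell_0$-minimization works with $N\sim_\beta s\log(en/s)$ under the weak small-ball condition alone. That procedure is a search over all supports.
\end{description}
Thus moments are necessary for Basis Pursuit, but not for identifying $x_0$. This leaves open whether they are necessary for computing $x_0$ in polynomial time.

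Subsequent work on $\ell_1$-minimization refined the first statement but kept a logarithmic number of moments \cite{DLR,AK}. Mendelson \cite{Men} showed that normalizing the columns does not repair the method, and \cite{FXZT} is a recent study of restricted eigenvalues under heavy tails. In statistics, there are efficient procedures based on truncation or on robust gradients \cite{FWZ,LLC}, which assume fourth moments and concern one fixed signal. Median-of-means tournaments \cite{LuM} have optimal rates under weak moment assumptions, but come with no efficient implementation. There are also decoders tailored to stable laws of small index, again for a fixed signal \cite{LZ}. We know of no earlier polynomial-time guarantee for all of $\Sigma_s$ at the Gaussian rate, even for Cauchy entries.

Our main result is that for independent coordinates no moment assumption is needed. We first fix the meaning of efficiency.

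\begin{Definition}\label{def:eff}
A {\bf decoder} is a deterministic algorithm that receives $\Gamma$, $y$ and the parameters $s,\beta$, and nothing else about the law of $\Gamma$. Let $L_0\geq1$ be the least integer such that the nonzero entries of $x_0$ and of $\Gamma$, and the nonzero differences of entries of $\Gamma$, have modulus in $[2^{-L_0},2^{L_0}]$. The decoder {\bf reconstructs $\Sigma_s$ efficiently} if for every $x_0\in\Sigma_s$ it returns $x_0$ on the input $y=\Gamma x_0$, after a number of arithmetic operations and comparisons that is bounded by a fixed polynomial in $n$, $N$ and $L_0$.
\end{Definition}

On rational data our decoders only produce numbers of polynomial length, and $L_0$ is polynomial in the length of the input by Cramer's rule. They are therefore polynomial in the same sense as linear programming.

\vskip0.3cm
\noindent{\bf Theorem A.} {\it There are absolute constants $c_0,c_1$ and a decoder with the following property. Assume that $X$ has independent coordinates, and that $P(x_j=a)\leq1-\beta$ for every $j$ and every $a\in\R$. If
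$$
N\geq c_0\max\Big\{s\log\Big(\frac{en}{s}\Big),\ \frac{\log(en)}{\beta}\Big\},
$$
then with probability at least $1-2\exp(-c_1\beta N)$ the decoder reconstructs $\Sigma_s$ efficiently.}
\vskip0.3cm

The laws of the coordinates may differ from one another and may depend on $n$. They need not be centered or integrable, and they need not share a scale. In particular:
\begin{description}
\item{$\bullet$} With one absolute constant $c$, $cs\log(en/s)$ measurements suffice for every law without atoms, and for every symmetric law with no atom at $0$. This includes the Cauchy law and the counterexamples of \cite{LM}.
\end{description}

For iid entries, the hypothesis of Theorem~A is equivalent to the weak small-ball condition in $\Sigma_2$, up to a factor of $2$ in $\beta$. Indeed, if two coordinates have atoms of mass larger than $1-\beta/2$, a nontrivial combination of them vanishes with probability larger than $1-\beta$; the converse follows by conditioning. So for these matrices, the guarantee of \cite{LM} for $\ell_0$-minimization holds in polynomial time.

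The second term in the bound on $N$ cannot be removed. If the entries have an atom of mass $1-\beta\geq1/2$ and $N\leq(\log n)/(4\beta)$, each column is constant and equal to that atom with probability at least $n^{-1/2}$. With high probability two columns then coincide, and no method reconstructs $\Sigma_1$.

The usual iterative methods are analyzed by showing that some norm of the error contracts. For an arbitrary law the size of $\inr{X,h}$ is not described by a norm, and we do not try to estimate the size of the error at all. We only guess some of its signs.

\begin{Definition}
A nonzero vector $v\in\R^n$ is a {\bf hint} for $h\in\R^n$ if
$$
\sum_{\{j\,:\,v_jh_j\leq0\}}|v_j|\leq\frac{\|v\|_1}{10}.
$$
\end{Definition}

Denote by $\cG(\Delta,K)$ the set of vectors in $\Sigma_s$ with coordinates in the grid $\{0,\pm\Delta,\dots,\pm K\Delta\}$. The following deterministic fact turns hints into reconstruction.

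\vskip0.3cm
\noindent{\bf Theorem B.} {\it Let $\bar x\in\cG(\Delta,K)$ be unknown. Suppose that an oracle answers each query $x\in\Sigma_{2s}$ either by `stop' or by a hint for $\bar x-x$. One can choose queries in $\Sigma_{2s}$, with coordinates in the grid, so that the oracle gives at most $50s\log(n(2K+1))$ hints before it stops. The queries are computed in a number of operations that is polynomial in $n$ and $\log K$.}
\vskip0.3cm

The proof combines weighted medians with multiplicative weights. That idea comes from noisy bisection \cite{Hor} and the weighted majority algorithm \cite{LW}, and it was developed for general search problems in \cite{EKS,EK}. The point here is that the medians are automatically sparse and can be computed quickly. Because the queries are sparse, one set of measurements can answer all of them, however many there are.

The hints are correlations between the clipped residuals and clipped columns of $\Gamma$. They resemble the linear estimator of one-bit Compressed Sensing \cite{PV}, except that each column is clipped at its own level, selected from the data under a common budget.

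With a larger number of measurements, the same method needs no randomness in the magnitudes of the entries.

\vskip0.3cm
\noindent{\bf Theorem C.} {\it There are absolute constants $c_0,c_1$ and a decoder with the following property. Let $(a_{ij})$ be any real $N\times n$ matrix with at least $\beta N$ nonzero entries in each column, and let $\Gamma=(\eps_{ij}a_{ij})$, where the $\eps_{ij}$ are independent uniform signs. If $N\geq c_0\beta^{-2}s^2\log(en/s)$, then with probability at least $1-\exp(-c_1\beta^2N/s)$ the decoder reconstructs $\Sigma_s$ efficiently.}
\vskip0.3cm

By conditioning on the magnitudes, Theorem~C applies to every unconditional random vector that satisfies the weak small-ball condition.

For dependent coordinates with no symmetry, we show that two moments suffice at the Gaussian rate. Here the decoder is a single linear program. Let $\tilde X_i$ be obtained from $X_i$ by replacing every coordinate of modulus larger than $\sqrt s$ by $0$.

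\vskip0.3cm
\noindent{\bf Theorem D.} {\it There are absolute constants $c_0,c_1$ with the following property. Assume that $\E\inr{X,t}^2\leq\|t\|_2^2$ for every $t\in\R^n$, and that $X$ satisfies the small-ball condition in $\Sigma_s$ with constants $u,\beta>0$. Put $\kappa=u\beta$ and $s_1=\lfloor\kappa^2s/625\rfloor$. If $N\geq c_0\kappa^{-2}s\log(en/s)$, then with probability at least $1-3\exp(-c_1\kappa^2N/s)$, every $x_0\in\Sigma_{s_1}$ is the unique minimizer of
\begin{equation}\label{eq:LP}
t\mapsto\frac1N\sum_{i=1}^N\big|\inr{X_i,x_0}-\inr{\tilde X_i,t}\big|+\frac{6}{\sqrt s}\|t\|_1 .
\end{equation}}

Our results do not cover every $X$ that satisfies the weak small-ball condition. That class contains all non-degenerate Gaussian vectors, and for ill-conditioned ones there is evidence that efficient sparse regression requires at least about $s^2$ samples \cite{KKMR,BDT}. We do not know whether $s^2$ is needed in Theorem~C. Note also that Theorem~D assumes a bound on the covariance, whereas \cite{LM} only normalizes the coordinates.

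Theorems~A, B and C are proved in Section~\ref{sec:ABC}, and Theorem~D in Section~\ref{sec:D}. Section~\ref{sec:noise} contains Theorem~E, the counterpart of Theorem~A for noisy and corrupted measurements.

The letters $c,c',c_0,c_1,\dots$ stand for positive absolute constants, which need not be the same in different places. We write $a\lesssim b$ when $a\leq cb$, and $a\sim b$ when also $b\lesssim a$. The clipping function is
$$
\psi(w)=\max\{-1,\min\{1,w\}\},
$$
and $\psi(\tau w)$ means $\sgn(w)$ when $\tau=\infty$, with $\sgn(0)=0$. The expression $k\log(eN/k)$ is $0$ when $k=0$.

\section{Proofs of Theorems A, B and C}\label{sec:ABC}

We begin with the deterministic part of the argument.

\vskip0.2cm
\noindent{\bf Proof of Theorem B.} We keep a weight $w(t)$ on $\cG=\cG(\Delta,K)$, initially equal to $1$. Let $\nu$ be the probability measure proportional to $w$. The $j$-th coordinate of the next query is a grid point $x_j$ satisfying
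$$
\nu(t_j>x_j)\leq1/2\quad\mbox{and}\quad\nu(t_j<x_j)\leq1/2,
$$
and we take $x_j=0$ whenever this is allowed. If $x_j\neq0$ then $\nu(t_j\neq0)>1/2$. Since $\sum_j\nu(t_j\neq0)\leq s$, it follows that $x\in\Sigma_{2s}$.

On receiving a hint $v$, set $p_j=|v_j|/\|v\|_1$ and multiply $w(t)$ by
$$
\pi(t)=\prod_{j=1}^n\big(1+p_j\IND_{\{v_j(t_j-x_j)>0\}}\big).
$$
Let $a(t)=\sum_jp_j\IND_{\{v_j(t_j-x_j)>0\}}\in[0,1]$. Then
$$
1+a(t)\leq\pi(t)\leq e^{a(t)}\leq1+(e-1)a(t).
$$
By the choice of $x$, $\int a\,d\nu\leq1/2$, so the total weight grows by a factor of at most $(1+e)/2<1.86$. Since $v$ is a hint, $a(\bar x)\geq0.9$, so $w(\bar x)$ grows by a factor of at least $1.9$. After $T$ hints, $1.9^T\leq1.86^T|\cG|$, and therefore $T\leq50\log|\cG|\leq50s\log(n(2K+1))$.

It remains to compute the medians. At all times $w(t)=\prod_jw_j(t_j)$, where each $w_j$ is a step function on the grid with at most $T+1$ pieces. Sums of $w_j$ over intervals are thus easy to evaluate. Consider the polynomial
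$$
\omega\mapsto\prod_{l\neq j}\Big(w_l(0)+\omega\sum_{z\neq0}w_l(z)\Big).
$$
The weight of $\{t\in\cG:t_j=z\}$ is $w_j(z)$ times the sum of its coefficients of degree at most $s$ if $z=0$, and of degree at most $s-1$ otherwise. A median is then found by binary search in the grid. Each value of $w_j$ is a product of at most $T$ of the numbers $1+p_j$, so all numbers have polynomial length if the hints do.
\endproof

The next lemma is the source of the hints. It says that a clipped random sum is positively correlated with each of its terms, and that these correlations cannot all be small.

\begin{Lemma}\label{lem:sign}
Let $\sigma>0$ and let $\xi$ be a symmetric random variable with $P(|\xi|\leq\sigma)\geq1/2$. Let $b\in[0,\infty)^n$, let $(\eps_j)$ be independent uniform signs that are independent of $\xi$, and set
$$
I_j=\E\,\eps_j\,\psi\Big(\frac{\sum_l\eps_lb_l+\xi}{2\sigma}\Big).
$$
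Then $I_j\geq0$ for every $j$, $I_j=0$ if $b_j=0$, and
$$
\sum_jb_jI_j\geq\frac{\|b\|_2}{100}\min\Big\{1,\frac{\|b\|_2}{\sigma}\Big\}.
$$
\end{Lemma}

\proof The function $H(w)=\E\psi((w+\xi)/2\sigma)$ is odd and nondecreasing. With $W=\sum_l\eps_lb_l$ one has $I_j=\E\eps_jH(W)$, and the first two claims follow by conditioning on the other signs.

If $0\leq w\leq\sigma$ and $|\xi|\leq\sigma$, then both $\xi/2\sigma$ and $(w+\xi)/2\sigma$ lie in $[-1,1]$. Hence $H(w)=H(w)-H(0)\geq w/4\sigma$, and so $H(w)\geq\frac14\min\{1,w/\sigma\}$ for all $w\geq0$. Since $\E W^4\leq3\|b\|_2^4$, the Paley--Zygmund inequality gives $P(|W|\geq\|b\|_2/2)\geq3/16$. Therefore
$$
\sum_jb_jI_j=\E\,WH(W)\geq\frac3{16}\cdot\frac{\|b\|_2}{2}\cdot\frac14\min\Big\{1,\frac{\|b\|_2}{2\sigma}\Big\},
$$
which implies the last claim.
\endproof

We need the empirical versions of such correlations to be accurate for all sparse vectors at once. As in the small-ball method of \cite{LM}, the VC dimension of half-spaces takes the place of tail assumptions.

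\begin{Lemma}\label{lem:dev}
Let $(Z_i,\xi_i)_{i=1}^M$ be independent random elements of $\R^n\times\R$. Let $\cF$ be a finite class of functions on $\R^n$ such that $\E\exp(|F(Z_i)|/A)\leq2$ for all $i$ and all $F\in\cF$. Let $1\leq m\leq n$ and
$$
m\log(en/m)+\log|\cF|\leq d\leq M.
$$
With probability at least $1-e^{-d}$, for every $F\in\cF$, $h\in\Sigma_m$ and $\sigma>0$, the variables $Y_i=\psi((\inr{Z_i,h}+\xi_i)/2\sigma)F(Z_i)$ satisfy
$$
\Big|\frac1M\sum_{i=1}^M(Y_i-\E Y_i)\Big|\leq cA\sqrt{\frac dM}.
$$
\end{Lemma}

\proof Fix $F$ and a set $J$ of $m$ coordinates. Since $\psi(w)=\frac12\int_{-1}^1(2\cdot\IND_{\{w>a\}}-1)\,da$, for vectors $h$ supported in $J$ it is enough to bound
$$
V=\sup_\chi\Big|\sum_{i=1}^M\big(\chi(Z_i,\xi_i)F(Z_i)-\E\chi(Z_i,\xi_i)F(Z_i)\big)\Big|.
$$
Here $\chi$ ranges over the $\pm1$-valued indicators of affine half-spaces in the $m+1$ variables $((z_j)_{j\in J},\xi)$. This class has VC dimension $m+2$. Its covering numbers at scale $0<\eps<1$ in $L_2(\mu)$ are therefore at most $(c/\eps)^{cm}$, for every probability measure $\mu$ \cite[Section~2.6]{VW}.

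Symmetrize, condition on the sample, and let $\mu$ give the $i$-th sample point a mass proportional to $F(Z_i)^2$. Dudley's entropy integral yields
$$
\E V\lesssim\sqrt m\ \E\Big(\sum_iF(Z_i)^2\Big)^{1/2}\lesssim A\sqrt{mM}.
$$
Replacing the $i$-th observation by an independent copy changes $V$ by at most $|F(Z_i)|+|F(Z_i')|$. So the differences $D_i$ of the Doob martingale of $V$ satisfy $|D_i|\leq|F(Z_i)|+\E|F(Z_i)|$. It follows that, conditionally on the past, $\E e^{tD_i}\leq\exp(ct^2A^2)$ for $|t|\leq1/(cA)$. By the exponential Markov inequality, with probability at least $1-e^{-2d}$,
$$
V\leq\E V+c'A(\sqrt{dM}+d)\lesssim A\sqrt{dM}.
$$
There are at most $e^d$ pairs $(F,J)$, and a union bound completes the proof.
\endproof

We now choose the clipping levels. Until the end of the proof of Theorem~A, $Z=(z_j)_{j=1}^n$ has independent symmetric coordinates, none of which vanishes almost surely, and $\xi$ is symmetric and independent of $Z$. Let $(Z_i,\xi_i)_{i=1}^{2M}$ be independent copies of $(Z,\xi)$, write $Z_i=(z_{ij})_j$, and put $m=\min\{4s,n\}$. For $\tau\in[0,\infty]$ set
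$$
\phi_j(\tau)=\E\psi(\tau z_j)^2,\qquad\hat\phi_j(\tau)=\frac1M\sum_{i=M+1}^{2M}\psi(\tau z_{ij})^2 .
$$
These functions are continuous and nondecreasing on $[0,\infty]$, and they vanish at $0$. Let $\Phi(t)=\sum_j\phi_j(|t_j|)$ and $\hat\Phi(t)=\sum_j\hat\phi_j(|t_j|)$. The functional $\Phi$ is familiar from the three-series theorem. For $0<\theta\leq1$, we measure a vector $h$ by
$$
\lambda_\theta(h)=\inf\{\lambda>0:\Phi(h/\lambda)\leq\theta\}.
$$
If $\lambda=\lambda_\theta(h)$ is positive then $\Phi(h/\lambda)=\theta$.

\begin{Lemma}\label{lem:cal}
If $M\geq c_0s\log(en/s)$, then with probability at least $1-2e^{-c_1M}$, every $t\in[0,\infty]^n$ with at most $m$ nonzero coordinates satisfies
$$
\Phi(t)\leq1\ \Longrightarrow\ \hat\Phi(t)\leq4,\qquad\mbox{and}\qquad\hat\Phi(t)\leq5\ \Longrightarrow\ \Phi(t)\leq11 .
$$
\end{Lemma}

\proof For a fixed $t$, $M\hat\Phi(t)$ is a sum of independent $[0,1]$-valued variables with mean $M\Phi(t)$. Also, there are at most $\binom{n+10m}{10m}\leq\exp(cs\log(en/s))$ vectors $q$ of nonnegative integers with $\sum_jq_j\leq10m$.

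Suppose that $\Phi(t)\leq1$, and let $q_j=\lceil m\phi_j(t_j)\rceil$, so that $\sum_jq_j\leq2m$. Let $t_j^+$ be the largest $\tau\in[0,\infty]$ with $\phi_j(\tau)\leq q_j/m$. The vector $t^+$ depends only on $q$, it dominates $t$, and $\Phi(t^+)\leq2$. By Chernoff's inequality, $P(\hat\Phi(t^+)>4)\leq e^{-2M/3}$.

Suppose that $\Phi(t)>11$. Then $\sum_j\lfloor m\phi_j(t_j)\rfloor\geq10m$, so there are integers $0\leq q_j\leq m\phi_j(t_j)$ with $\sum_jq_j=10m$. Let $t_j^-$ be the smallest $\tau$ with $\phi_j(\tau)=q_j/m$. The vector $t^-$ depends only on $q$, it is dominated by $t$, and $\Phi(t^-)=10$. By Chernoff's inequality, $P(\hat\Phi(t^-)\leq5)\leq e^{-M}$.

Both implications follow from a union bound over $q$ and the monotonicity of $\hat\Phi$.
\endproof

For $1\leq q\leq5m$, let $\tau_{j,q}$ be the largest $\tau\in\{2^l:l\in\mathbb Z\}\cup\{\infty\}$ with $\hat\phi_j(\tau)\leq q/m$. It is found by scanning powers of $2$, since $\hat\phi_j(\tau)\leq\tau^2\max_iz_{ij}^2$, and $\hat\phi_j$ is constant once $1/\tau$ is smaller than all the nonzero $|z_{ij}|$. Let $\cF$ be the class of functions
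\begin{equation}\label{eq:F}
F(z)=\sum_{j\in J}\alpha_j\psi(\tau_{j,q_j}z_j),\qquad|J|\leq m,\quad\alpha_j=\pm1,\quad\sum_{j\in J}q_j\leq5m .
\end{equation}
This class depends only on $Z_{M+1},\dots,Z_{2M}$, and $\log|\cF|\leq\log\binom{2n+5m}{5m}\lesssim s\log(en/s)$. Conditionally on those vectors, set
$$
S_h(F)=\E\,\psi\Big(\frac{\inr{Z,h}+\xi}{2\sigma}\Big)F(Z).
$$

\begin{Lemma}\label{lem:F}
Assume that the event of Lemma~\ref{lem:cal} holds, that $P(|\xi|\leq\sigma)\geq1/2$, and that $h\in\Sigma_m$.
\begin{enumerate}
\item There is an absolute constant $A$ such that $\E\exp(|F(Z)|/A)\leq2$ for all $F\in\cF$.
\item If $F$ is as in \eqref{eq:F} and $\alpha_jh_j\leq0$ for all $j\in J$, then $S_h(F)\leq0$.
\item For $0<\theta\leq1$, $\ \max_{F\in\cF}S_h(F)\geq\frac{\theta}{400}\min\{1,\lambda_\theta(h)/\sigma\}$.
\end{enumerate}
\end{Lemma}

\proof In \eqref{eq:F} one has $\sum_{j\in J}\hat\phi_j(\tau_{j,q_j})\leq5$, and so $\sum_{j\in J}\phi_j(\tau_{j,q_j})\leq11$. The terms of $F(Z)$ are independent, symmetric and bounded by $1$. Since $\cosh w\leq1+w^2$ on $[-1,1]$, we get $\E e^{|F(Z)|}\leq2e^{11}$, and the first claim follows from Jensen's inequality.

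Condition on the magnitudes $|z_j|$, put $b_j=|h_jz_j|$, and let $I_j$ be as in Lemma~\ref{lem:sign}. The signs of the nonzero $z_j$ are independent and uniform, and therefore
\begin{equation}\label{eq:S}
S_h(F)=\E\sum_{j\in J}\alpha_j\,\sgn(h_j)\,\psi(\tau_{j,q_j}|z_j|)\,I_j .
\end{equation}
As $I_j\geq0$, this proves the second claim.

For the third, we may assume that $\lambda=\lambda_\theta(h)>0$, because $0\in\cF$. Let $J=\supp(h)$, $\alpha_j=\sgn(h_j)$ and $q_j=\lfloor m\hat\phi_j(|h_j|/\lambda)\rfloor+1$. Since $\Phi(h/\lambda)=\theta\leq1$, Lemma~\ref{lem:cal} shows that $\sum_{j\in J}q_j\leq5m$, so these choices define some $F\in\cF$. Moreover $\tau_{j,q_j}\geq|h_j|/2\lambda$, and hence
$$
\psi(\tau_{j,q_j}|z_j|)\geq\min\Big\{1,\frac{b_j}{2\lambda}\Big\}\geq\frac{b_j}{2\max\{\lambda,\|b\|_2\}} .
$$
By \eqref{eq:S} and Lemma~\ref{lem:sign},
\begin{align*}
S_h(F)&\geq\frac1{200}\,\E\min\Big\{1,\frac{\|b\|_2}{\lambda}\Big\}\min\Big\{1,\frac{\|b\|_2}{\sigma}\Big\}\\
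&\geq\frac1{200}\min\Big\{1,\frac\lambda\sigma\Big\}\,\E\min\Big\{1,\frac{\|b\|_2^2}{\lambda^2}\Big\}.
\end{align*}
Finally, $\min\{1,\|b\|_2^2/\lambda^2\}\geq1-\prod_j(1-\psi(b_j/\lambda)^2)$. By independence, the mean of the right-hand side is at least $1-e^{-\Phi(h/\lambda)}=1-e^{-\theta}\geq\theta/2$.
\endproof

Combining these facts with Theorem~B gives the main step of the proof. The noise terms are included for use in Section~\ref{sec:noise}.

\begin{Theorem}\label{thm:core}
There are absolute constants $c_0,c_1$ with the following property. Let $0<\theta\leq1$, $d\geq c_0s\log(en/s)$ and $0\leq k\leq M$, and assume that
$$
\rho=\sqrt{\frac dM}+\frac kM\log\frac{eM}{k}<\frac{\theta}{c_1}.
$$
With probability at least $1-5e^{-d}$, both of the following hold.
\begin{enumerate}
\item Take any $\sigma>0$ with $P(|\xi|\leq\sigma)\geq1/2$, any $\Delta$ and $K$, and any $\bar x\in\cG(\Delta,K)$. Let
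$$
y_i=\inr{Z_i,\bar x}+\xi_i+\zeta_i,\qquad1\leq i\leq M,
$$
where the $\zeta_i$ are arbitrary and at most $k$ of them exceed $\sigma\rho$ in modulus. From $(Z_i)_{i\leq2M}$, $y$ and $s,\rho,\sigma,\Delta,K$ one computes in polynomial time a vector $\hat x\in\Sigma_{2s}$ with
$$
\lambda_\theta(\bar x-\hat x)\leq c_1\sigma\rho/\theta<\sigma .
$$
\item If $\xi=0$, $h\in\Sigma_m$ and $\lambda_\theta(h)>0$, then $\inr{Z_i,h}\neq0$ for some $i\leq M$.
\end{enumerate}
\end{Theorem}

\proof Note that $M\geq c_1^2d$. If $c_0$ and $c_1$ are large, the event of Lemma~\ref{lem:cal} fails with probability at most $2e^{-d}$. Condition on $Z_{M+1},\dots,Z_{2M}$ in that event, and apply Lemma~\ref{lem:dev} to $\cF$ and the first $M$ observations. In addition, for $l=k$ and for $l=M$, with probability at least $1-e^{-d}$ each,
\begin{equation}\label{eq:sums}
\sum_{i\in I}|F(Z_i)|\leq2A\big(l\log(eM/l)+d\big)\qquad\mbox{for all }F\in\cF\mbox{ and }|I|=l .
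\end{equation}
This follows from $P(\sum_{i\in I}|F(Z_i)|>Aa)\leq2^le^{-a}$ and a union bound. Assume that all these events hold.

Given a query $x\in\Sigma_{2s}$, let $h=\bar x-x\in\Sigma_m$ and $r_i=y_i-\inr{Z_i,x}$, and set
$$
\hat S(F)=\frac1M\sum_{i=1}^M\psi(r_i/2\sigma)F(Z_i).
$$
The term $\zeta_i$ changes $\psi(r_i/2\sigma)$ by at most $\rho/2$, except for $k$ indices at which it changes it by at most $2$. Hence Lemma~\ref{lem:dev} and \eqref{eq:sums} give an absolute constant $c_2$ such that
\begin{equation}\label{eq:eta}
|\hat S(F)-S_h(F)|\leq\eta:=c_2\rho\qquad\mbox{for all }F\in\cF .
\end{equation}

The oracle is defined as follows. It computes the numbers
$$
\gamma_{j,q}=\frac1M\sum_{i=1}^M\psi(r_i/2\sigma)\,\psi(\tau_{j,q}z_{ij}),
$$
and maximizes $\sum_{j\in J}|\gamma_{j,q_j}|$ subject to $|J|\leq m$ and $\sum_{j\in J}q_j\leq5m$. This is done by dynamic programming over $j$, keeping track of the two budgets. It sets $v_j=\gamma_{j,q_j}$ for $j\in J$ and $v_j=0$ otherwise, so that $\|v\|_1=\max_{F\in\cF}\hat S(F)$. It stops if $\|v\|_1<10\eta$, and returns $v$ otherwise.

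A returned vector is a hint for $h$. Indeed, let $J'=\{j:v_j\neq0,\ v_jh_j\leq0\}$. The function $F'(z)=\sum_{j\in J'}\sgn(v_j)\psi(\tau_{j,q_j}z_j)$ belongs to $\cF$, and $S_h(F')\leq0$ by Lemma~\ref{lem:F}. By \eqref{eq:eta},
$$
\sum_{j\in J'}|v_j|=\hat S(F')\leq\eta\leq\|v\|_1/10 .
$$
Theorem~B therefore produces a query $\hat x$ at which the oracle stops. For $h=\bar x-\hat x$, Lemma~\ref{lem:F} and \eqref{eq:eta} give
$$
\frac\theta{400}\min\{1,\lambda_\theta(h)/\sigma\}\leq11\eta .
$$
If $c_1\geq4400c_2$, the minimum is at most $c_1\rho/\theta<1$, which proves the first part.

For the second part, suppose that $\inr{Z_i,h}=0$ for all $i\leq M$, and take $\sigma=\lambda_\theta(h)$. Lemma~\ref{lem:dev} gives $\max_FS_h(F)\leq\eta<\theta/400$, contradicting Lemma~\ref{lem:F}.
\endproof

When $\beta$ is small, $\lambda_\theta$ does not detect an error that sits on a few sparse columns. We remove such errors by the method used for decoding expander codes \cite{SS,Vid}. Let $\beta_j=P(z_j\neq0)$, and let $u_j$ be a median of $|z_j|$ conditioned on $z_j\neq0$. Set
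$$
E_j=\{i\leq M:z_{ij}\neq0\},\qquad E(J)=\bigcup_{j\in J}E_j,\qquad D(J)=\sum_{j\in J}|E_j| .
$$

\begin{Lemma}\label{lem:exp}
If $\min_j\beta_j\geq\beta$ and $M\geq c_0\beta^{-1}\log(en)$, then with probability at least $1-e^{-c_1\beta M}$:
\begin{enumerate}
\item for every $j$, $\ 0.99\beta_jM\leq|E_j|\leq1.01\beta_jM$, and $0<|z_{ij}|\leq u_j$ for some $i\leq M$;
\item if $D(J)\leq M/20$, then $|E(J)|\geq0.9D(J)$, and at least $0.8D(J)$ indices belong to exactly one of the sets $E_j$, $j\in J$.
\end{enumerate}
\end{Lemma}

\proof The first part follows from Chernoff's inequality and a union bound over $j$. Given the first part, $D(J)\leq M/20$ implies that $p=\sum_{j\in J}\beta_j\leq1/19$. For a fixed nonempty $J$ with $p\leq1/19$, the indices $i$ belong to $E(J)$ independently, each with probability at least $1-e^{-p}\geq0.97p$. So $|E(J)|\geq0.95pM$, except with probability $e^{-cpM}\leq e^{-c\beta M|J|}$. Summing over $J$ costs at most $\sum_{l\geq1}(ne^{-c\beta M})^l$. It remains to note that $0.95pM\geq0.9D(J)$, and that at least $2|E(J)|-D(J)$ indices are covered exactly once.
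\endproof

\noindent{\bf Proof of Theorem A.} After increasing $s$ and $c_0$, we may assume that $s\geq\min\{n,1/\beta\}$. Let $M=\lfloor N/4\rfloor$ and $Z_i=X_{2i-1}-X_{2i}$ for $i\leq2M$. These vectors have independent symmetric coordinates with $\beta_j\geq\beta$. From here on $y_i$ denotes $\inr{Z_i,x_0}$, which is a difference of two measurements.

Apply Theorem~\ref{thm:core} with $\xi=0$, $k=0$, $\theta=1/400$, and $d$ equal to a small absolute multiple of $M$. Assume that its event and that of Lemma~\ref{lem:exp} hold, which they do with the required probability.

\vskip0.2cm
\noindent{\it Step 1: injectivity.} Let $Q\geq2^{L_0}$, so that $u_j\geq1/Q$ for all $j$. Suppose that $\lambda>\lambda_\theta(h)$, and let $T=\{j:|h_j|\geq Q\lambda\}$. For $j\in T$ one has $\phi_j(|h_j|/\lambda)\geq P(|z_j|\geq u_j)\geq\beta_j/2$. Hence $\sum_{j\in T}\beta_j\leq2\theta$, and
\begin{equation}\label{eq:T}
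D(T)\leq M/140 .
\end{equation}
It follows that no nonzero $h\in\Sigma_m$ is orthogonal to $Z_1,\dots,Z_M$. If $\lambda_\theta(h)>0$, this is the second part of Theorem~\ref{thm:core}. If $\lambda_\theta(h)=0$, then \eqref{eq:T} holds for $T=\supp(h)$, and by Lemma~\ref{lem:exp} some $Z_i$ has exactly one nonzero coordinate in $T$.

The decoder makes an attempt for each $L=1,2,\dots$. An attempt proposes a set of at most $3s$ coordinates, and halts if the equations $\inr{Z_i,t}=y_i$, $i\leq M$, have a solution supported in that set. By injectivity on $\Sigma_m$, such a solution must be $x_0$. An attempt is abandoned if it exceeds the number of hints allowed by Theorem~B, or if its set is too large. It suffices to describe the attempt and to show that its set contains $\supp(x_0)$ when $L\geq L_0$.

\vskip0.2cm
\noindent{\it Step 2: an approximate solution.} Let $Q=2^L$, $\Lambda=2nQ^2$ and $\sigma=\Lambda^{-m-2}$. Take the largest power of two $\Delta\leq\sigma\rho/(sQ)$, and $K=Q/\Delta$. Rounding $x_0$ towards zero gives $\bar x\in\cG(\Delta,K)$, and the numbers $\zeta_i=\inr{Z_i,x_0-\bar x}$ satisfy $|\zeta_i|\leq\sigma\rho\leq\sigma$.

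Theorem~\ref{thm:core} yields $\hat x\in\Sigma_{2s}$ such that $h=\bar x-\hat x$ has $\lambda_\theta(h)<\sigma$. Thus \eqref{eq:T} holds for $T=\{j:|h_j|\geq Q\sigma\}$. Let
$$
r_i=y_i-\inr{Z_i,\hat x}=\inr{Z_i,h}+\zeta_i,\qquad B_0=\{i\leq M:|r_i|>\Lambda\sigma\}.
$$
If $i\notin E(T)$ then $|r_i|\leq nQ^2\sigma+\sigma\leq\Lambda\sigma$. Hence $|B_0|\leq M/140$.

\vskip0.2cm
\noindent{\it Step 3: the remaining coordinates.} Start with $U=\emptyset$, and throughout let $B=B_0\cup E(U)$. As long as there is some $j\notin U$ with $|E_j\cap B|\geq|E_j|/2$, add it to $U$. At all times $|B|\leq|B_0|+D(U)/2$.

We claim that $D(U)\leq M/56$ at all times. If this holds before $j$ is added, then $|E_j|\leq2|B|\leq M/70+M/56$, so $D(U)\leq M/20$ after the addition. Lemma~\ref{lem:exp} then gives $0.9D(U)\leq|B|\leq M/140+D(U)/2$, which is the claim. In particular $|U|\leq\min\{n,1/\beta\}\leq s$. The proposed set is $U\cup\supp(\hat x)$.

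It remains to bound $h$ outside the final set $U$. Let $J\subset T\setminus U$ be nonempty, and suppose that $|h_l|\leq a$ for all $l\notin U\cup J$, where $a\geq\Lambda\sigma$. At least $0.8D(J)$ indices lie in exactly one $E_j$ with $j\in J$. Since the process has ended, fewer than $D(J)/2$ indices of $E(J)$ lie in $B$. So there is an $i\notin B$ for which $Z_i$ vanishes on $U$ and has exactly one nonzero coordinate $j$ in $J$. For this pair,
$$
|h_j|/Q\leq|z_{ij}h_j|\leq|r_i|+|\zeta_i|+(n-1)Qa\leq2nQa,
$$
that is, $|h_j|\leq\Lambda a$.

Start from $J=T\setminus U$ and $a=\Lambda\sigma$, and remove one element of $J$ at a time. As $|T|\leq m$, we obtain $|h_j|\leq\Lambda^{m+1}\sigma=1/\Lambda$ for all $j\notin U$. Therefore $x_0$ and $\hat x$ differ by at most $1/\Lambda+\Delta<1/Q$ in each coordinate outside $U$. The nonzero coordinates of $x_0$ have modulus at least $1/Q$, and so $\supp(x_0)\subset U\cup\supp(\hat x)$.

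There are at most $L_0$ attempts, and in each of them $\log K\lesssim s(L_0+\log n)$. The running time is thus polynomial. All queries lie in the grid, so on rational data the lengths of the hints do not grow from one query to the next.
\endproof

\noindent{\bf Proof of Theorem C.} Let $Z_1,\dots,Z_N$ be the rows of $\Gamma$, and take $M=N$, $\xi=0$, $m=\min\{3s,n\}$ and $\eta=\beta/2000$. Let $\cF$ consist of the functions $\sum_{j\in J}\alpha_j\sgn(z_j)$ with $|J|\leq m$ and $\alpha_j=\pm1$, and set
$$
S_h(F)=\frac1N\sum_{i=1}^N\E\,\psi(\inr{Z_i,h}/2\sigma)F(Z_i).
$$
Each $F(Z_i)$ is a sum of at most $m$ independent signs, so Lemma~\ref{lem:dev} applies with $A\lesssim\sqrt m$. Taking $d=c_1\beta^2N/s$ with $c_1$ small, all the deviations in that lemma are at most $\eta/2$, with probability at least $1-e^{-d}$.

Apply Lemma~\ref{lem:sign} to the $i$-th row, with $b_j=|a_{ij}h_j|$. It shows that $S_h(F)\leq0$ whenever $\alpha_jh_j\leq0$ on $J$. For $J=\supp(h)$ and $\alpha_j=\sgn(h_j)$, it shows that a row with $b\neq0$ contributes
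$$
\sum_jI_j\geq\frac{\sum_jb_jI_j}{\|b\|_2}\geq\frac1{100}\min\Big\{1,\frac{\|b\|_2}\sigma\Big\}.
$$
Let $Q=2^L$ with $L\geq L_0$. If $\|h\|_\infty\geq Q\sigma$, then $\|b\|_2\geq\sigma$ in at least $\beta N$ rows, and so $\max_FS_h(F)\geq\beta/100>11\eta$.

Take $\sigma=1/(4Q^2)$, the largest power of two $\Delta\leq\sigma\eta/(msQ)$, and $K=Q/\Delta$. Since $|F|\leq m$, rounding $x_0$ to $\bar x\in\cG(\Delta,K)$ changes $\hat S(F)$ by at most $\eta/2$. Hence $|\hat S(F)-S_h(F)|\leq\eta$ for every query, as in \eqref{eq:eta}.

Use the oracle from the proof of Theorem~\ref{thm:core}, where $v$ now keeps the $m$ largest in modulus among the numbers $N^{-1}\sum_i\psi(r_i/2\sigma)\sgn(z_{ij})$. As before, its answers are hints, and when it stops $\max_FS_h(F)\leq11\eta$. We obtain $\hat x\in\Sigma_{2s}$ with
$$
\|\hat x-x_0\|_\infty\leq Q\sigma+\Delta<1/Q,
$$
and in particular $\supp(x_0)\subset\supp(\hat x)$.

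The outputs depend only on the data, and they converge to $x_0$ as $L\to\infty$. So $\Gamma$ is injective on $\Sigma_s$, and any $2s$ of its columns are independent. The decoder tries $L=1,2,\dots$ as before, solves $\Gamma t=y$ on $\supp(\hat x)$, and halts when it finds an $s$-sparse solution.
\endproof

\section{Proof of Theorem D}\label{sec:D}

Deleting the large entries of $\Gamma$ falsifies only a small proportion of the measurements of a sparse vector, and least absolute deviations is insensitive to a few false measurements. Truncation of the design appears in \cite{FWZ}, and the robustness of $\ell_1$ regression for Gaussian designs is studied in \cite{KP}. The estimate we need is the following.

\begin{Lemma}\label{lem:LAD}
Under the assumptions of Theorem~D, with probability at least $1-2\exp(-c\kappa^2N/s)$, for every $t\in\R^n$ and every set $I$ with $|I|\leq\kappa^2N/64$,
$$
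\frac1N\sum_{i\notin I}|\inr{\tilde X_i,t}|-\frac1N\sum_{i\in I}|\inr{\tilde X_i,t}|\geq\frac\kappa2\|t\|_2-\frac{6}{\sqrt s}\|t\|_1 .
$$
\end{Lemma}

\proof Note that $\kappa\leq1$. Write $\ell(t)=\|t\|_1/\sqrt s$. By homogeneity it is enough to consider $t$ in $T=\{t:\|t\|_2+\ell(t)=1\}$.

Since $\E x_j^2\leq1$, one has $\E|\inr{X-\tilde X,t}|\leq\ell(t)$. Let $t'$ retain the $s$ largest coordinates of $t$ in modulus, so that $\|t-t'\|_2\leq\ell(t)$. The small-ball condition gives $\E|\inr{X,t'}|\geq\kappa\|t'\|_2$, and therefore
\begin{equation}\label{eq:pop1}
\E|\inr{\tilde X,t}|\geq\kappa\|t\|_2-3\ell(t).
\end{equation}
Put $a=4/\kappa$. As $(|w|-a)_+\leq w^2/4a$,
\begin{equation}\label{eq:pop2}
\E\big(|\inr{\tilde X,t}|-a\big)_+\leq\kappa/16+\ell(t).
\end{equation}

Let $f(w)$ be either $|w|$ or $(|w|-a)_+$, and set
$$
V=\sup_{t\in T}\Big|\frac1N\sum_if(\inr{\tilde X_i,t})-\E f(\inr{\tilde X,t})\Big|,\qquad W=\frac1N\sum_i\eps_i\tilde X_i,
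$$
where the $\eps_i$ are independent signs. By symmetrization and contraction \cite[Chapters~4 and~6]{LT}, $\E V\leq4\E\sup_{t\in T}|\inr{W,t}|$. That supremum is at most the Euclidean norm of the $s$ largest coordinates of $W$, and hence at most $s^{1/2-1/p}\|W\|_p$ for $p=2\log(en/s)$. Bernstein's inequality gives $\|W_j\|_{L_p}\lesssim\sqrt{p/N}+p\sqrt s/N$. Consequently, if $c_0$ is large,
$$
\E V\leq c\sqrt s\,(n/s)^{1/p}\Big(\sqrt{\frac pN}+\frac{p\sqrt s}N\Big)\leq\frac\kappa{32}.
$$
For $t\in T$ one has $|\inr{\tilde X,t}|\leq s$ and $\E\inr{\tilde X,t}^2\leq\|t\|_1^2\leq s$. By Talagrand's concentration inequality \cite[Chapter~12]{BLM}, $V\leq\kappa/16$ except with probability $\exp(-c\kappa^2N/s)$.

Assume that this holds for both choices of $f$. By \eqref{eq:pop1} and \eqref{eq:pop2},
\begin{align*}
\frac1N\sum_{i=1}^N|\inr{\tilde X_i,t}|&\geq\kappa\|t\|_2-3\ell(t)-\frac\kappa{16},\\
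\frac1N\sum_{i\in I}|\inr{\tilde X_i,t}|&\leq\frac{a|I|}N+\frac\kappa8+\ell(t)\leq\frac{3\kappa}{16}+\ell(t).
\end{align*}
Subtracting twice the second line from the first, the quantity in the lemma is at least $\kappa\|t\|_2-5\ell(t)-\frac{7\kappa}{16}(\|t\|_2+\ell(t))$, which is enough.
\endproof

\noindent{\bf Proof of Theorem D.} Fix a set $J$ of $s_1$ coordinates. The probability that $X$ and $\tilde X$ differ on $J$ is at most $s_1/s\leq\kappa^2/625$. By Chernoff's inequality and a union bound, with probability at least $1-\exp(-c\kappa^2N)$, for every such $J$ this happens in at most $\kappa^2N/64$ rows. Assume that this event and that of Lemma~\ref{lem:LAD} hold.

Let $x_0\in\Sigma_{s_1}$ and $I=\{i:\inr{X_i,x_0}\neq\inr{\tilde X_i,x_0}\}$, so that $|I|\leq\kappa^2N/64$. Replace $x_0$ by $x_0+t$ as the argument of \eqref{eq:LP}. The $i$-th term of the sum increases by $|\inr{\tilde X_i,t}|$ if $i\notin I$, and decreases by at most that amount if $i\in I$. Also, $\|x_0+t\|_1-\|x_0\|_1\geq\|t\|_1-2\sqrt{s_1}\|t\|_2$. By Lemma~\ref{lem:LAD}, the total increase is at least
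$$
\Big(\frac\kappa2-12\sqrt{\frac{s_1}s}\Big)\|t\|_2\geq\frac{\kappa}{50}\|t\|_2,
$$
which is positive for $t\neq0$.
\endproof

\section{Noisy measurements}\label{sec:noise}

Suppose now that one observes
\begin{equation}\label{eq:model}
y_i=\inr{X_i,x_0}+g_i+o_i,\qquad i=1,\dots,N.
\end{equation}
The $g_i$ are independent copies of a random variable $g$, and are independent of $\Gamma$. The vector $o$ has at most $k$ nonzero coordinates. It is otherwise arbitrary, and may be chosen with knowledge of $\Gamma$ and of the noise.

For a standard Gaussian design, Gaussian noise of variance $\sigma^2$ and $k=0$, the minimax Euclidean error is of order $\sigma\sqrt{s\log(en/s)/N}$ \cite{RWY}. The standard analysis of the LASSO relies on the Compatibility or the Restricted Eigenvalue Condition, and by \cite{LM} both may fail for iid entries with too few moments. The next result attains the Gaussian rate in polynomial time, with a subgaussian dependence on the confidence level. The variances of the design and of the noise are replaced by quantiles.

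\vskip0.3cm
\noindent{\bf Theorem E.} {\it There are absolute constants $c_0,c_1$ and a procedure with the following property. Let $u,\sigma>0$. Assume that $X$ has independent coordinates, that $P(|x_j-a|\leq u)\leq1-\beta$ for every $j$ and $a\in\R$, and that $P(|g|\leq\sigma)\geq3/4$. Let $0<\delta<1$ and $0\leq k\leq N$, and assume that
$$
r=\sqrt{\frac{s\log(en/s)+\log(1/\delta)}{N}}+\frac kN\log\frac{eN}k\leq c_0\beta .
$$
With probability at least $1-\delta$, for every $x_0\in\Sigma_s$ with $\|x_0\|_\infty\leq R$ and every $o$ as in \eqref{eq:model}, the procedure returns $\hat x\in\Sigma_{2s}$ satisfying
$$
\|\hat x-x_0\|_2\leq\frac{c_1\sigma}{u\beta}\,r .
$$
The procedure receives $\Gamma$, $y$ and $s,r,u,\sigma,R$. Its running time is polynomial in $n$, $N$, $|\log u|$, $|\log\sigma|$, $|\log R|$, and the number $L_0$ of Definition~\ref{def:eff} computed from $\Gamma$ alone.}
\vskip0.3cm

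The noise need not be centered, symmetric or integrable. If $g=0$ then $\sigma$ may be taken as small as one likes, so $x_0$ can be computed to any accuracy even when a fixed proportion of the measurements is corrupted.

\vskip0.3cm
\noindent{\bf Proof of Theorem E.} Let $M=\lfloor N/4\rfloor$, $Z_i=X_{2i-1}-X_{2i}$ and $\xi_i=g_{2i-1}-g_{2i}$, and take the same differences of the measurements. At most $k$ of them are affected by $o$. The variable $\xi$ is symmetric with $P(|\xi|\leq2\sigma)\geq9/16$, and $P(|z_j|>u)\geq\beta$ for every $j$.

Apply Theorem~\ref{thm:core} with $\theta=\beta/2$, with $2\sigma$ in place of $\sigma$, and with $d$ chosen so that $\rho=c_2r$. If $c_2$ is a large absolute constant, then $d$ exceeds the required multiple of $s\log(en/s)$ and $5e^{-d}\leq\delta$. If $c_0$ is then small enough, the condition on $\rho$ holds as well.

Let $\Delta$ be the largest power of two with $s\Delta\max\{u,\max_{i,j}|z_{ij}|\}\leq\sigma\rho$, and let $K$ be the least power of two with $K\geq\max\{1,R/\Delta\}$. Round $x_0$ towards zero to $\bar x\in\cG(\Delta,K)$. Then $|\inr{Z_i,x_0-\bar x}|\leq\sigma\rho$ for all $i$, and $\|x_0-\bar x\|_2\leq\sigma\rho/u$. Theorem~\ref{thm:core} returns $\hat x\in\Sigma_{2s}$ for which $h=\bar x-\hat x$ satisfies $\lambda_\theta(h)\lesssim\sigma\rho/\beta$.

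Finally, $\phi_j(\tau)\geq\beta\min\{1,u^2\tau^2\}$. So for every $\lambda>\lambda_\theta(h)$,
$$
\sum_{j=1}^n\min\Big\{1,\frac{u^2h_j^2}{\lambda^2}\Big\}\leq\frac{\Phi(h/\lambda)}{\beta}\leq\frac12 .
$$
None of these minima can equal $1$, and thus $\|h\|_2\leq\lambda/u$. It follows that
$$
\|\hat x-x_0\|_2\leq\frac{\lambda_\theta(h)}u+\frac{\sigma\rho}u\lesssim\frac{\sigma r}{u\beta},
$$
as required.
\endproof

\end{document}
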